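\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Hofer's distance via Borsuk--Ulam]{The Lagrangian Hofer distance in the ball via the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seyfaddini showed that the Hamiltonian orbit of the real disc in the unit ball of $\C^n$, with the Lagrangian Hofer distance, contains a quasi-isometric copy of $C_c^\infty([0,1])$. We give a short proof whose only topological input is the Borsuk--Ulam theorem, and we obtain an isometric copy.
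\end{abstract}

\maketitle

\section{Introduction}

Write $\langle\cdot,\cdot\rangle$ for the real inner product on $\C^n$, and let $B\subset\C^n$ be the open unit ball with the symplectic form $\omega_0=\frac1\pi\sum dx_j\wedge dy_j$. For $H\in C_c^\infty([0,1]\times B)$ we denote by $\phi^t_H$ the flow of the Hamiltonian vector field $-\pi i\nabla H_t$. Let $L_0=B\cap\R^n$, and let $\cL$ be the set of all Lagrangians of the form $\phi^1_H(L_0)$. The Lagrangian Hofer distance between $L,L'\in\cL$ is
$$d(L,L')=\inf\Big\{\int_0^1(\max H_t-\min H_t)\,dt\ :\ \phi^1_H(L)=L'\Big\}.$$

Khanevsky \cite{Kh} proved that $d$ is unbounded when $n=1$. Seyfaddini \cite{Sey} proved this for all $n$, by finding a map $\Psi:C_c^\infty([0,1])\to\cL$ and constants $C,D>0$ with
$$(\|f-g\|_\infty-C)/D\leq d(\Psi(f),\Psi(g))\leq\|f-g\|_\infty .$$
His argument rests on Hamiltonian Floer theory of $\C P^n$, through the Calabi quasimorphism of Entov and Polterovich \cite{EP03,BEP} and the superheaviness of both $\R P^n$ and the Clifford torus \cite{EP09}. For later results obtained with quasimorphisms, see \cite{Ma,Tr,Za}. The purpose of this note is to prove Seyfaddini's theorem from scratch, in the following sharp form.

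\begin{theo}\label{main}
There is a map $\Psi:C^\infty([0,1])\to\cL$ such that, for all $f$ and $g$,
$$d(\Psi(f),\Psi(g))=\|f-g\|_\infty .$$
Thus the inequalities above hold with $D=1$ and any $C\geq 0$, and $(\cL,d)$ has infinite diameter.
\end{theo}

We use no Floer homology, holomorphic curves, generating functions or quasimorphisms. Beyond basic analysis, we need only the Borsuk--Ulam theorem: \emph{every continuous odd map $S^m\to\R^m$ has a zero.}

\begin{remark*}
A second proof of unboundedness, due to Khanevsky and Zapolsky, is announced in \cite{Sey}. It also depends on Floer theory, namely on the Lagrangian spectral invariants of \cite{LZ}.
\end{remark*}

\section{Proof of Theorem \ref{main}}

The lower bound on $d$ comes from the following restriction on Hamiltonians whose time-one map preserves $L_0$. It is proved in Section \ref{construction}.

\begin{theo}\label{key}
Let $H\in C_c^\infty([0,1]\times B)$ satisfy $\phi^1_H(L_0)=L_0$. Then for every $r\in[\frac n{n+1},1)$,
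$$\int_0^1\min_{|w|^2=r}H_t(w)\,dt\leq0 .$$
\end{theo}

The plan of bounding $d$ by controlling the stabilizer of $L_0$ is Khanevsky's \cite{Kh}. The use of radial Hamiltonians in the shell $\frac n{n+1}<|w|^2<1$ is taken from \cite{Sey}, which follows \cite{BEP} in this respect.

\begin{proof}[Proof of Theorem \ref{main}]
Fix two disjoint closed intervals $\Delta_\pm\subset(\frac n{n+1},1)$ of positive length. Choose a smooth $\chi:\R\to[-\frac12,\frac12]$, supported in $(\frac n{n+1},1)$ and equal to $\pm\frac12$ on $\Delta_\pm$, and a smooth $\tau:\R\to[0,1]$ mapping each of $\Delta_\pm$ onto $[0,1]$. Put
$$\tilde f(w)=\chi(|w|^2)\,f(\tau(|w|^2)),\qquad \Psi(f)=\phi^1_{\tilde f}(L_0).$$
Given $f$ and $g$, let $u=\tilde f-\tilde g$. Then $\max u=-\min u=\frac12\|f-g\|_\infty$, and the maximum is attained on a whole sphere $\{|w|^2=r\}$ with $r\in\Delta_+\cup\Delta_-$. Radial Hamiltonians commute, so $\phi^1_u$ carries $\Psi(g)$ to $\Psi(f)$. Hence $d(\Psi(f),\Psi(g))\leq\|f-g\|_\infty$.

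Conversely, suppose that $\phi^1_G$ carries $\Psi(f)$ to $\Psi(g)$, and write $\alpha=\phi^1_{\tilde f}$. The isotopy $\phi^t_u\,\alpha^{-1}\phi^t_G\,\alpha$ is generated by
$$H_t=u+G_t\circ\alpha\circ(\phi^t_u)^{-1}.$$
It ends at $(\phi^1_{\tilde g})^{-1}\phi^1_G\,\phi^1_{\tilde f}$, which preserves $L_0$. On the sphere $\{|w|^2=r\}$ we have $H_t\geq\frac12\|f-g\|_\infty+\min G_t$, so Theorem \ref{key} gives
$$\tfrac12\|f-g\|_\infty\leq-\int_0^1\min G_t\,dt .$$
Exchanging $f$ and $g$, and replacing $G_t$ by $-G_{1-t}$, gives $\frac12\|f-g\|_\infty\leq\int_0^1\max G_t\,dt$. The sum of these two inequalities is the required lower bound.
\end{proof}

\section{Construction of a minimax invariant}\label{construction}

We lift Hamiltonians from $B\subset\C P^n$ to homogeneous functions on $\C^{n+1}$, and attach to each a minimax eigenvalue $\ell$ of Hamilton's equation. This device goes back to Fortune and Weinstein \cite{FW,Fo}, and to Chang and Jiang \cite{CJ} for real boundary conditions. Givental \cite{Gi} and Th\'eret \cite{Th} developed versions based on generating functions. The number $\ell$ plays the role of a spectral invariant of $\R P^n$, and we compute it by the familiar principle that a continuous function with values in a thin spectrum is constant (cf.\ \cite{Vi}). The step that replaces the Floer-theoretic superheaviness of the Clifford torus is Proposition \ref{radial}.

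\subsection{A minimax eigenvalue}

View $L^2=L^2([0,1],\C^{n+1})$ as a real Hilbert space, with product $\langle\cdot,\cdot\rangle_2$ and norm $\|\cdot\|_2$. Let $e_0,\dots,e_n$ be the standard basis of $\C^{n+1}$. The paths
$$e_{k,j}(t)=e^{\pi ikt}e_j\qquad(k\in\Z,\ 0\leq j\leq n)$$
form an orthonormal basis of $L^2$: extend a path by $z(-t)=\overline{z(t)}$ and expand it in a Fourier series. Their endpoints are real, and $\cD=\frac1{\pi i}\frac d{dt}$ satisfies $\cD e_{k,j}=k\,e_{k,j}$. For $N\geq1$, let $E_N$ be the real span of the $e_{k,j}$ with $|k|\leq N$, let $S_N$ be its unit sphere, and set
$$m=m(N)=(n+1)(N+1)-1 .$$

Call $I:L^2\to\R$ \emph{admissible} if it is differentiable with Lipschitz gradient and $I(sz)=s^2I(z)$ for all $s\in\R$. For such $I$ define
$$\Phi_I(z)=\langle\cD z,z\rangle_2+2I(z),\qquad
\ell_N(I)=\inf_\gamma\,\max_{S^m}\,\Phi_I\circ\gamma,\qquad
\ell(I)=\limsup_{N\to\infty}\ell_N(I),$$
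where $\gamma$ runs over the continuous odd maps $S^m\to S_N$. Let $\Spec(I)$ be the set of $c\in\R$ for which the problem
\begin{equation}\label{eigen}
\cD z+\nabla I(z)=cz,\qquad z(0),z(1)\in\R^{n+1}
\end{equation}
has a nonzero absolutely continuous solution.

\begin{lemma}\label{basic}
For admissible $I$ and $J$ the following hold.
\begin{enumerate}
\item $\ell(0)=0$.
\item $\ell(I)-\ell(J)\leq2\sup_{\|z\|_2=1}(I(z)-J(z))$. In particular, $\ell$ is monotone, and is continuous for uniform convergence on the unit sphere.
\item $\ell(I)\in\Spec(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The modes with $-N\leq k\leq0$ span a space of dimension $m+1$, on which $\Phi_0\leq0$. So $\ell_N(0)\leq0$. The modes with $-N\leq k<0$ span a space of dimension at most $m$. By Borsuk--Ulam, every $\gamma$ passes through a point orthogonal to this space, and there $\Phi_0\geq0$. So $\ell_N(0)=0$, which proves (1). The inequality in (2) holds for each $\ell_N$ by definition. Hence the sequence $\ell_N(I)$ is bounded, and (2) follows.

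The number $\ell_N(I)$ is a critical value of $\Phi_I$ on $S_N$. Otherwise the negative gradient flow, which is odd, would push a nearly optimal $\gamma$ below the level $\ell_N(I)$. A critical point $y_N\in S_N$ at this level satisfies
$$\cD y_N+P_N\nabla I(y_N)=\ell_N(I)\,y_N,$$
where $P_N$ is the orthogonal projection onto $E_N$. (To identify the Lagrange multiplier, pair with $y_N$ and use $\langle\nabla I(z),z\rangle_2=2I(z)$.) Therefore $\|\dot y_N\|_2$ is bounded. By Arzel\`a--Ascoli there is a subsequence along which $\ell_N(I)\to\ell(I)$ and $y_N$ converges uniformly to a path $z$, with real endpoints and $\|z\|_2=1$. Along it, $P_N\nabla I(y_N)\to\nabla I(z)$ in $L^2$, so $\cD y_N$ converges in $L^2$ too. Thus $z$ is absolutely continuous and solves \eqref{eigen} with $c=\ell(I)$.
\end{proof}

\subsection{Hamiltonians which preserve $L_0$}

For $w\in B$ let $\sigma(w)=(\sqrt{1-|w|^2},w)\in\C^{n+1}$. Every $z\in\C^{n+1}$ with $z_0\neq0$ is uniquely of the form $\zeta\sigma(w)$ with $\zeta\in\C\setminus\{0\}$. For a function $H$ on $[0,1]\times B$ we put
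$$\widehat H_t(\zeta\sigma(w))=|\zeta|^2H_t(w),\qquad I_H(z)=\int_0^1\widehat H_t(z(t))\,dt,\qquad\ell(H)=\ell(I_H).$$
We apply this only to sums of smooth compactly supported Hamiltonians, continuous functions of $t$ alone, and polynomials in $|w|^2$. For these, $\widehat H_t$ extends continuously to $\C^{n+1}$, is smooth away from $0$, and is homogeneous of degree two, with second derivatives bounded uniformly in $t$. So $I_H$ is admissible, with $\nabla I_H(z)(t)=\nabla\widehat H_t(z(t))$. By Lemma \ref{basic}, $\ell(H)$ is monotone in $H$ and continuous in the uniform norm.

We also use the rescalings $H^s_t(w)=s^2H_t(w/s)$ of a compactly supported $H$, for $0<s\leq1$, extended by zero outside $sB$. The flow of $H^s$ on $sB$ is $w\mapsto s\,\phi^t_H(w/s)$. Hence $\phi^1_{H^s}$ preserves $L_0$ whenever $\phi^1_H$ does. Shrinking the stabilizer in this way is an idea from \cite{Sey}.

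\begin{prop}\label{stab}
If $H\in C_c^\infty([0,1]\times B)$ satisfies $\phi^1_H(L_0)=L_0$, and $a:[0,1]\to\R$ is continuous, then $\ell(H+a)=2\int_0^1a(t)\,dt$.
\end{prop}

\begin{proof}
Let $\psi^t$ be the flow of $-\pi i\nabla\widehat H_t$ on $\C^{n+1}$. We first show that $\psi^1(\R^{n+1})\subset\R^{n+1}$. Since $\widehat H_t(\zeta z)=|\zeta|^2\widehat H_t(z)$, the flow commutes with complex scalars and preserves $|z|$. Being symplectic and commuting with dilations, it preserves the form $\lambda=\langle iz,dz\rangle$, for which $d\lambda=2\pi\omega_0$. It also fixes the hyperplane $\{z_0=0\}$ pointwise. On the rest of the unit sphere, in the coordinates $z=e^{i\theta}\sigma(w)$, we have
$$\lambda=d\theta+\langle iw,dw\rangle,\qquad\widehat H_t=H_t(w).$$
So the $w$-component of the flow is $\phi^t_H$, and
$$\psi^1(\sigma(x))=e^{i\theta(x)}\sigma(\phi^1_H(x))\qquad(x\in L_0).$$
Both $x$ and $\phi^1_H(x)$ are real, so pulling back $\lambda$ by the two sides gives $0=d\theta$. Thus $e^{i\theta(x)}$ is constant on $L_0$, and it equals $1$ near $\partial B$. It follows that $\psi^1$ sends real vectors to real vectors.

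For $I=I_{H+a}$, equation \eqref{eigen} reads $\dot z=-\pi i\nabla\widehat H_t(z)+\pi i(c-2a(t))z$. Hence
$$z(1)=e^{\pi i(c-2\int_0^1a)}\,\psi^1(z(0)).$$
The vectors $z(1)$ and $\psi^1(z(0))$ are real and nonzero, so $c-2\int_0^1a\in\Z$.

Apply this to $H^s+sa$ for $s\in[0,1]$, where $H^0=0$. By Lemma \ref{basic}, the function $s\mapsto\ell(H^s+sa)-2s\int_0^1a$ is continuous, takes integer values, and vanishes at $s=0$. So it vanishes at $s=1$.
\end{proof}

\subsection{A radial Hamiltonian}

\begin{prop}\label{radial}
For $M>0$ let $F(w)=-\frac M2\big((n+1)|w|^2-n\big)^2$. Then $\ell(F)\geq0$.
\end{prop}

\begin{proof}
Let $A=\operatorname{diag}(A_0,\dots,A_n)=\operatorname{diag}(-n,1,\dots,1)$. For nonzero $z\in\C^{n+1}$ and nonzero $z\in L^2$, respectively, put
$$\rho(z)=\frac{\langle Az,z\rangle}{|z|^2},\qquad\bar\rho(z)=\frac{\langle Az,z\rangle_2}{\|z\|_2^2},$$
and give both the value $0$ at the origin. They take values in $[-n,1]$, and $\widehat F(z)=-\frac M2\rho(z)^2|z|^2$. We compare $I_F$ with its averaged version $J(z)=-\frac M2\bar\rho(z)^2\|z\|_2^2$. We have
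$$\nabla\widehat F(z)=M(\rho^2-2\rho A)z,\qquad\nabla J(z)=M(\bar\rho^2-2\bar\rho A)z .$$
The derivative of $\nabla J$ is bounded on $L^2\setminus\{0\}$, so $J$ is admissible.

\medskip
\emph{Step 1: $\ell(F)=\ell(J)$.} Let $z\neq 0$ solve \eqref{eigen} for $I_s=(1-s)I_F+sJ$, where $s\in[0,1]$. Each coordinate satisfies an equation $\dot z_j=i\beta_j(t)z_j$ with $\beta_j$ real, so each $|z_j|$ is constant in $t$. Hence $\rho(z(t))$ is a constant $\rho$, equal to $\bar\rho(z)$, and the equation becomes
$$\cD z=(c-M\rho^2+2M\rho A)z .$$
As the endpoints of $z$ are real, $c-M\rho^2+2M\rho A_j\in\Z$ whenever $z_j\neq0$. If $z_0=0$, then $\rho=1$. If $z_1=\dots=z_n=0$, then $\rho=-n$. Otherwise, subtracting two of these conditions gives $2M(n+1)\rho\in\Z$. So $\rho$, and therefore $c$, lies in a countable set independent of $s$. By Lemma \ref{basic}, the continuous function $s\mapsto\ell(I_s)$ is constant.

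\medskip
\emph{Step 2: $\ell_N(J)\geq0$ for $N\geq Mn^2$.} For $z=\sum x_{k,j}e_{k,j}\in S_N$ put $v=-M\bar\rho(z)$, so that $|v|\leq Mn$. Then
$$\Phi_J(z)=\langle(\cD+vA)z,z\rangle_2=\sum_k(k-nv)\,x_{k,0}^2+\sum_k\sum_{j\geq1}(k+v)\,x_{k,j}^2 .$$
Since $|nv|\leq N$, the number of negative coefficients in this expression is
$$(N+\lceil nv\rceil)+n(N+\lceil-v\rceil)<(n+1)(N+1).$$
So there are at most $m$ of them, whatever the value of $v$.

List the coordinates as $x_1,x_2,\dots$, taking first the $x_{k,0}$ in order of decreasing $k$, and then the $x_{k,j}$ with $j\geq1$ in order of nondecreasing $k$. Write accordingly $\Phi_J(z)=\sum_l\mu_l(z)x_l^2$, where the coefficients $\mu_l$ are continuous even functions on $S_N$. The indices $l$ with $\mu_l(z)<0$ form a final segment of the first block together with an initial segment of the second. They are therefore consecutive, and so are distinct modulo $m$. Define a continuous odd map $T:S_N\to\R^m$ by
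$$T_q(z)=\sum_{l\equiv q\ (\mathrm{mod}\ m)}\min(\mu_l(z),0)\,x_l\qquad(q=1,\dots,m).$$
Each of these sums has at most one nonzero term. So if $T(z)=0$, then $x_l=0$ whenever $\mu_l(z)<0$, and thus $\Phi_J(z)\geq0$. By Borsuk--Ulam, $T\circ\gamma$ has a zero for every continuous odd $\gamma:S^m\to S_N$. Hence $\ell_N(J)\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

Replacing $H$ by $H^s$ with $s^2=\frac n{(n+1)r}\leq 1$, we may assume that $r=\frac n{n+1}$. Fix $\eps>0$ and put
$$a(t)=\eps-\min_{|w|^2=r}H_t(w).$$
The function $H+a$ is bounded, and is positive on a neighbourhood of $[0,1]\times\{|w|^2=r\}$. So $H+a\geq F$ once the constant $M$ in the definition of $F$ is large enough. By Proposition \ref{radial}, monotonicity, and Proposition \ref{stab},
$$0\leq\ell(F)\leq\ell(H+a)=2\eps-2\int_0^1\min_{|w|^2=r}H_t(w)\,dt .$$
Letting $\eps\to0$ proves the theorem.\qed

\end{document}
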